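# A short proof of the Kaplan–Petrow moment formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Petrow expressed the moments of the Frobenius trace, over elliptic curves $E/\mathbb F_q$ containing a prescribed group $A$, in terms of traces of Hecke operators. They start from the Eichler–Selberg formula for $\Gamma_0(L)$ and Deuring's count of elliptic curves, and then compute with class numbers for more than thirty pages. We start from the same two theorems and replace the computation by one isogeny and two telescoping sums. The proof also removes the hypothesis $(q,|A|)=1$, recovering a theorem of Katsuoka.

## 1. The theorem

Let $q$ be a power of a prime $p$, and fix $k\ge2$. Elliptic curves and their morphisms are defined over $\mathbb F_q$, and sums over $E$ run over isomorphism classes. We write $\pi$ for the Frobenius endomorphism of $E$ and $t_E$ for its trace. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

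Let $\varphi$ be Euler's function, and put
$$\psi(n)=n\prod_{\ell\mid n}(1+1/\ell),\qquad \kappa(n)=n\prod_{\ell\mid n}(1-\ell),\qquad U(t,n)=\sum_{i=0}^{k-2}\rho^i\bar\rho^{\,k-2-i},$$
where $\ell$ runs over primes and $\rho,\bar\rho$ are the roots of $X^2-tX+n$. Note that $U(\lambda t,\lambda^2n)=\lambda^{k-2}U(t,n)$. Also put
$$\eta_R(x)=[x\equiv1 \bmod R]+(-1)^k[x\equiv-1\bmod R],\qquad \sigma_R(n)=\sum_{b\mid n,\ (n/b,R)=1}b,$$
with $\eta_R(x)=0$ if $x\notin\mathbb Z$.

Let $M\mid N$ and $L=NM$. The group $\Gamma(N,M)=\Gamma_1(N)\cap\Gamma_0(L)$ has the usual Hecke-stable decomposition
$$S_k(\Gamma(N,M))=\bigoplus_{\chi\bmod N,\ \chi(-1)=(-1)^k}S_k(\Gamma_0(L),\chi),\tag{1}$$
on whose summands $\langle d\rangle$ acts by $\chi(d)$. For positive integers $n,d$ with $(d,N)=1$, define
$$T_{N,M}(n,d)=\frac{\psi(N^2/M^2)\varphi(N/M)}{\psi(N^2)}\bigl(-T_{\rm trace}+T_{\rm id}-T_{\rm hyp}+T_{\rm dual}\bigr),$$
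where
$$T_{\rm trace}=\frac{\operatorname{Tr}(T_n\langle d\rangle\mid S_k(\Gamma(N,M)))}{\varphi(N)},\qquad T_{\rm id}=\frac{k-1}{24}n^{k/2-1}\psi(L)\,\eta_N(d\sqrt n),$$
$$T_{\rm hyp}=\frac14\sum_{b\mid n}\min(b,n/b)^{k-1}\sum_{\substack{\tau\mid L\\ g\mid b-n/b}}\frac{\varphi(g)\varphi(R)}{\varphi(N)}\,\eta_R(dy),\qquad T_{\rm dual}=[k=2]\frac{\sigma_N(n)}{\varphi(N)}.$$
Here $g=(\tau,L/\tau)$ and $R=N(M,g)/g$, and $y \bmod L/g$ is determined by $y\equiv b\pmod\tau$ and $y\equiv n/b\pmod{L/\tau}$. **Any term with argument $(q/p^2,p)$ is taken to be $0$ unless $p^2\mid q$ and $p\nmid N$.**

**Theorem.** *Let $A\cong\mathbb Z/n_1\times\mathbb Z/n_2$ with $n_2\mid n_1$. If $n_2\nmid q-1$, then $A$ embeds in no $E(\mathbb F_q)$. If $n_2\mid q-1$, then*
$$\begin{aligned}\sum_{E:\,A\hookrightarrow E(\mathbb F_q)}\frac{U(t_E,q)}{\#\operatorname{Aut}E}={}&\frac1{\varphi(n_1/n_2)}\sum_{\nu\mid\frac{(q-1,n_1)}{n_2}}\kappa(\nu)\Bigl(T_{n_1,n_2\nu}(q,1)-p^{k-1}T_{n_1,n_2\nu}(q/p^2,p)\Bigr)\\&+\frac{(p-1)(k-1)}{24}\,q^{k/2-1}\eta_{n_1}(\sqrt q).\end{aligned}$$

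### Previous work

The case $A=0$ is due to Birch [B] and Ihara [I]. For $p\nmid n_1$, dividing by $q$ gives exactly the main theorem of Kaplan and Petrow [KP, Theorem 3], where $\kappa$ is called $\phi$. Katsuoka [K] extended their method to $p\mid n_1$; he defines $T_{N,M}$ through the elliptic term, as in (4) below. These are the only proofs I know of.

A cohomological approach is suggested in [KP]. For level prime to $p$, Bergström and de Vries [BV, §2.1] derive a formula for curves with level structure from Deligne's Eichler–Shimura theory and the Grothendieck–Lefschetz formula on moduli stacks. To reach the Theorem that way, one must still evaluate the cusp term, match the Hecke operators, and pass from level structures to the condition $A\hookrightarrow E(\mathbb F_q)$.

### What is new

The proof is new. The main technical step of [KP] evaluates the elliptic term for $\Gamma(N,M)$ in terms of modified class numbers. We never evaluate that term. We show that it counts curves with a certain cyclic subgroup of order $NM$. An isogeny of degree $M$ then turns this subgroup into a rational subgroup $\mathbb Z/N\times\mathbb Z/M$.

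| In [KP] | Here |
|---|---|
| §3: inclusion–exclusion and the class numbers $H_{n_1,n_2}$, $H^*_{n_1,n_2}$ | The Lemma in §3 |
| §4: $\ell$-adic case analysis of the elliptic term | Steps 2 and 4 |
| §5: comparison by cases on $n_2$, on $p$, and on whether $q$ is a square | Step 3 |

There is no reduction to prime-power level, and the primes $2$ and $3$ need no special treatment. No result proved in [KP] or [K] is used.

Three ingredients have classical models. Step 2 is an elliptic-curve version of Oesterlé's fixed-point count for matrices (see [P, §2.3]). The comparison of $q$ with $q/p^2$ goes back to Ihara. Step 4 is the moduli form of the conjugacy between $\Gamma(N,M)$ and $\Gamma_1(N)\cap\Gamma(M)$.

## 2. The classical inputs

Besides basic facts on isogenies and the Weil pairing, we use only the results in this section.

If $D<0$ is the discriminant of a quadratic order $\mathcal O$, put $h^*(D)=h(\mathcal O)/\#\mathcal O^\times$. For all other rational $D$, put $h^*(D)=0$. For every negative discriminant $D$, we have [Cox, Corollary 7.28]
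$$h^*(p^2D)=\Bigl(p-\Bigl(\frac Dp\Bigr)\Bigr)h^*(D),\tag{2}$$
where $\bigl(\frac Dp\bigr)$ is the Kronecker symbol.

**The Eichler–Selberg formula** ([H], [O]; see [SV, Theorem 2.2] or [P, §2.3]). *Let $L,n\ge1$, and let $\chi$ be a character modulo $L$ with $\chi(-1)=(-1)^k$. Then*
$$\begin{aligned}\operatorname{Tr}(T_n\mid S_k(\Gamma_0(L),\chi))={}&\frac{k-1}{12}n^{k/2-1}\psi(L)\chi(\sqrt n)+[k=2,\ \chi=1]\,\sigma_L(n)\\&-\sum_{t^2<4n}U(t,n)\sum_{m^2\mid t^2-4n}h^*\Bigl(\frac{t^2-4n}{m^2}\Bigr)\frac{\psi(L)}{\psi(L/u)}\sum_{\substack{c\bmod L\\ Lu\mid c^2-tc+n}}\chi(c)\\&-\frac12\sum_{b\mid n}\min(b,n/b)^{k-1}\sum_{\substack{\tau\mid L,\ g\mid b-n/b\\ \operatorname{cond}\chi\,\mid\, L/g}}\varphi(g)\chi(y).\end{aligned}$$
*Here $u=(L,m)$, the symbols $g,y$ are as above, and $\chi(\sqrt n)=0$ if $n$ is not a square.*

The condition on $c$ depends only on $c\bmod L$. Indeed, it forces $u\mid 2c-t$, because $(2c-t)^2=t^2-4n+4(c^2-tc+n)$.

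**Deuring's theorem** ([D], [W, §4], [S, §4]).

*(a) Let $t^2<4q$. Let $\pi$ be a root of $X^2-tX+q$, and let $K=\mathbb Q(\pi)$ have discriminant $d_K$. If $t_E=t$, then $\operatorname{End}E$ is an order of $K$ that contains $\pi$ and has conductor prime to $p$. For each such order $\mathcal O$, of discriminant $D$,*
$$\sum_{t_E=t,\ \operatorname{End}E=\mathcal O}\frac1{\#\operatorname{Aut}E}=\varepsilon_t\,h^*(D),\qquad \varepsilon_t=\begin{cases}1&p\nmid t,\\ 1-\bigl(\frac{d_K}p\bigr)&p\mid t.\end{cases}$$

*(b) Let $q$ be a square and $t=\pm2\sqrt q$. Every curve of trace $t$ has $\pi=\pm\sqrt q$, and $\sum_{t_E=t}1/\#\operatorname{Aut}E=(p-1)/24$.*

In the sources, (a) appears as a list of the traces that occur, together with the count $h(\mathcal O)$, which is doubled when $p$ is inert [S, Theorem 4.5]. The listed traces divisible by $p$ are exactly those for which $p$ does not split in $K$. This gives the formula for $\varepsilon_t$.

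## 3. Two elementary identities

Write $\operatorname{cyc}_L(G)$ for the number of cyclic subgroups of order $L$ in $G$, and put $J(n)=\varphi(n)\psi(n)$.

**Lemma.** *(a) If $G\cong\mathbb Z/e_1\times\mathbb Z/e_2$ with $e_2\mid e_1$, then*
$$\operatorname{cyc}_L(G)=[L\mid e_1]\,\frac{\psi(L)}{\psi(L/(L,e_2))}.$$

*(b) If $b\mid a$, then $\displaystyle\sum_{\nu\mid b}\kappa(\nu)J(a/\nu)=\varphi(a)\psi(a/b)$.*

*Proof.* (a) We may assume $L\mid e_1$. Put $u=(L,e_2)$. Then
$$G[L]\cong\{(x_1,x_2)\in(\mathbb Z/L)^2: x_2\equiv0\bmod L/u\}.$$
The cyclic subgroups of order $L$ in this group form the fibre over $(1:0)$ of $\mathbb P^1(\mathbb Z/L)\to\mathbb P^1(\mathbb Z/(L/u))$. This is a map of transitive $\mathrm{SL}_2(\mathbb Z)$-sets of sizes $\psi(L)$ and $\psi(L/u)$, so all fibres have the stated size.

(b) Both sides factor over primes, so let $a$ be a power of $\ell$. For $1<\ell^j\le a$ we have
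$$\kappa(\ell^j)J(a/\ell^j)=\varphi(a)\bigl(\psi(a/\ell^j)-\psi(a/\ell^{j-1})\bigr).$$
Indeed, both sides equal $(1-\ell)\varphi(a)\psi(a/\ell^j)$ if $\ell^j<a$, and $-\ell\varphi(a)$ if $\ell^j=a$. The term $\nu=1$ is $\varphi(a)\psi(a)$, so the sum telescopes. ∎

## 4. Proof of the Theorem

In Steps 1–4, fix $N\ge1$ and $M\mid(N,q-1)$, and put $L=NM$. Call a subgroup $C\subset E(\overline{\mathbb F}_q)$ **admissible** if it is cyclic of order $L$, is stable under $\pi$, and satisfies $MC\subset E(\mathbb F_q)$. Let $\operatorname{adm}(E)$ be the number of admissible subgroups.

### Step 1. Averaging over characters

With $u=(L,m)$, put
$$W_{t,n,d}(m)=\frac{\psi(L)}{\psi(L/u)}\,\#\{c\bmod L:\ cd\equiv1\bmod N,\ \ Lu\mid c^2-tc+n\},$$
$$\operatorname{Ell}(n,d)=\sum_{t^2<4n}U(t,n)\sum_{m^2\mid t^2-4n}h^*\Bigl(\frac{t^2-4n}{m^2}\Bigr)W_{t,n,d}(m).\tag{3}$$

Multiply the Eichler–Selberg formula by $\chi(d)/\varphi(N)$ and sum over the characters in (1). Use the orthogonality relation, valid for any modulus $R$,
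$$\sum_{\chi\bmod R,\ \chi(-1)=(-1)^k}\chi(x)=\tfrac12\varphi(R)\eta_R(x).$$

- The left side becomes $T_{\rm trace}$, and the first line becomes $T_{\rm id}+T_{\rm dual}$.
- In the second line, $\chi(c)$ becomes $\frac12\eta_N(cd)$. The substitution $(t,c)\mapsto(-t,-c)$ shows that the two terms of $\eta_N$ contribute equally. This line therefore becomes $-\operatorname{Ell}(n,d)$.
- In the third line, the characters that occur for a given $\tau$ are those modulo $(N,L/g)=N(M,g)/g$. This modulus has the same prime factors as $N$, since $g^2\mid L$. This line therefore becomes $-T_{\rm hyp}$.

Since $\psi(x^2)=x\psi(x)$, we obtain
$$T_{N,M}(n,d)=\frac{J(N/M)}{M\psi(N)}\operatorname{Ell}(n,d).\tag{4}$$
From now on, write $W_t=W_{t,q,1}$.

### Step 2. The factor $W_t$ counts admissible subgroups

**Claim.** *Let $t=t_E$ satisfy $t^2<4q$, and let $m_E$ be the index of $\mathbb Z[\pi]$ in $\mathcal O=\operatorname{End}E$. Then $\operatorname{adm}(E)=W_t(m_E)$.*

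*Proof.* A cyclic subgroup of order $L$ is admissible exactly when $\pi$ acts on it as a class $c\bmod L$ with $c\equiv1\bmod N$. Fix such a class, and represent it by an integer $c$ prime to $p$. Then $\pi-c$ is separable, so its kernel is
$$G\cong\mathbb Z/e_1\times\mathbb Z/e_2,\qquad e_2\mid e_1,\qquad e_1e_2=c^2-tc+q.$$
The class $c$ contributes $\operatorname{cyc}_L(G)$ to $\operatorname{adm}(E)$. Put $u=(L,m_E)$. By Lemma (a), it suffices to show that the conditions
$$\text{(i) } L\mid e_1,\qquad\qquad\text{(ii) } Lu\mid e_1e_2$$
are equivalent and imply $(L,e_2)=u$.

For $r\ge1$ we have
$$r\mid m_E\iff\pi\in\mathbb Z+r\mathcal O,\qquad\qquad r\mid e_2\iff\pi-c\in r\mathcal O.$$
In the second equivalence, either side forces $p\nmid r$, and both sides then say that $E[r]\subset G$. In particular $e_2\mid m_E$, and we can write $\pi-c=z+u\theta$ with $z\in\mathbb Z$ and $\theta\in\mathcal O$.

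Under (i), $\pi-c$ kills a point of order $u$, so $u\mid z$. Under (ii), taking norms gives
$$(z/u)^2+\operatorname{tr}(\theta)\,(z/u)+\operatorname{Nm}(\theta)=e_1e_2/u^2\in\mathbb Z.$$
So the rational number $z/u$ is an algebraic integer, and again $u\mid z$. In either case $u\mid e_2\mid m_E$, and hence $(L,e_2)=u$.

Thus (i) implies (ii). Conversely, (ii) says that $L/u$ divides $(e_1/u)(e_2/u)$. Since $L/u$ is prime to $e_2/u$, this gives (i). ∎

### Step 3. The class numbers count curves

**Claim.**
$$\operatorname{Ell}(q,1)-p^{k-1}\operatorname{Ell}(q/p^2,p)=\sum_{E:\ t_E^2<4q}\frac{U(t_E,q)}{\#\operatorname{Aut}E}\operatorname{adm}(E).\tag{5}$$

*Proof.* For $\Delta=t^2-4q<0$, let $\pi$ be a root of $X^2-tX+q$. Write the conductor of $\mathbb Z[\pi]$ as $p^sf$ with $p\nmid f$. We need two observations.

- We have $s>0$ if and only if $\pi/p$ is integral, that is, $p\mid t$ and $p^2\mid q$. Indeed, $s>0$ means that $\pi=z+p\theta$ with $z\in\mathbb Z$ and $\theta$ integral, and taking norms then gives $p\mid z$.
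- If $p\mid N$ and $p\mid t$, then $W_t=0$, since $c^2-tc+q\equiv1\bmod p$ whenever $c\equiv1\bmod N$.

We first check that
$$p^{k-1}\operatorname{Ell}(q/p^2,p)=\sum_{t^2<4q}U(t,q)\sum_{m^2\mid\Delta}p\,h^*\Bigl(\frac{\Delta}{p^2m^2}\Bigr)W_t(m).$$
Only traces with $s>0$ contribute on the right. If $p^2\nmid q$ or $p\mid N$, both sides vanish. Otherwise, the substitution $c\mapsto pc$ gives $W_{t/p,\,q/p^2,\,p}=W_t$, and we have $p^{k-1}U(t/p,q/p^2)=pU(t,q)$. So the equality follows from (3).

By Step 2, it remains to prove for each $t$ that
$$\sum_{m^2\mid\Delta}\Bigl(h^*\Bigl(\frac\Delta{m^2}\Bigr)-p\,h^*\Bigl(\frac\Delta{p^2m^2}\Bigr)\Bigr)W_t(m)=\sum_{t_E=t}\frac{W_t(m_E)}{\#\operatorname{Aut}E}.\tag{6}$$

Suppose $s=0$. The subtracted terms vanish. Also $\varepsilon_t=1$, because $p\mid t$ implies $p\mid\Delta=f^2d_K$. So (6) is Deuring's theorem.

Suppose $s>0$, so that $p\mid t$. We may assume $p\nmid N$, as otherwise $W_t=0$. Then $W_t(m)$ depends only on the prime-to-$p$ part $m_0$ of $m$. Fix $m_0\mid f$ and put $D=\Delta/(p^sm_0)^2$. The total coefficient of $W_t(m_0)$ on the left of (6) is
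$$h^*(D)+\sum_{j=1}^s\bigl(h^*(p^{2j}D)-p\,h^*(p^{2j-2}D)\bigr)=\Bigl(1-\Bigl(\frac Dp\Bigr)\Bigr)h^*(D),$$
since by (2) only the term $j=1$ of the sum survives. This equals $\varepsilon_th^*(D)$, which by Deuring's theorem is the coefficient on the right. ∎

### Step 4. The isogeny

**Claim.** *For every $t$,*
$$\sum_{t_E=t}\frac{\operatorname{adm}(E)}{\#\operatorname{Aut}E}=M\sum_{\substack{t_E=t\\ E[M]\subset E(\mathbb F_q)}}\frac{\operatorname{cyc}_N(E(\mathbb F_q))}{\#\operatorname{Aut}E}.\tag{7}$$

*Proof.* Consider pairs $(E,B)$ with $t_E=t$ and $B\subset E(\mathbb F_q)$ cyclic of order $M$. Let $\alpha:E\to E'=E/B$ be the quotient isogeny, and put
$$B'=\ker\hat\alpha=\alpha(E[M])\cong E[M]/B.$$
Frobenius is trivial on $B$ and has determinant $q\equiv1\bmod M$ on $E[M]$, so it is trivial on $B'$. Thus $(E',B')$ is again such a pair.

By duality, $(E,B)\mapsto(E',B')$ is an involution on isomorphism classes. Passing to the quotient embeds $\operatorname{Aut}(E,B)$ in $\operatorname{Aut}(E',B')$. By symmetry, these groups have the same order.

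The map $C\mapsto C'=\alpha(C)$ is a bijection from Frobenius-stable subgroups of order $NM$ containing $B$ to Frobenius-stable subgroups of order $N$ in $E'$. It satisfies $\hat\alpha(C')=MC$. We claim that
$$C\text{ is admissible}\iff C'\text{ is cyclic},\quad C'\subset E'(\mathbb F_q),\quad C'\cap B'=0.\tag{8}$$

If $C$ is admissible, then $MC$ is cyclic of order $N$. So $\hat\alpha:C'\to MC$ is an isomorphism commuting with Frobenius, and this gives all three properties.

Conversely, the three properties make $MC\cong C'$ a cyclic subgroup of order $N$ in $E(\mathbb F_q)$. Choose $x\in C$ such that $Mx$ has order $N$. The order $o$ of $x$ satisfies $o/(o,M)=N$. Since $M\mid N\mid o$, we get $o=NM$. So $C$ is cyclic, and (8) is proved.

Every admissible $C$ contains exactly one subgroup $B$ of order $M$, and $B\subset MC\subset E(\mathbb F_q)$. By the orbit–stabilizer formula, summing over $E$ and $B$ with weight $1/\#\operatorname{Aut}E$ is the same as summing over classes of pairs with weight $1/\#\operatorname{Aut}(E,B)$. Applying the involution and (8), we find that the left side of (7) equals
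$$\sum_{t_{E'}=t}\frac{\#\{(B',C')\}}{\#\operatorname{Aut}E'},$$
where $B',C'\subset E'(\mathbb F_q)$ are cyclic of orders $M,N$ and $B'\cap C'=0$.

For such subgroups, $E'[M]=B'\oplus C'[M]$ lies in $E'(\mathbb F_q)$. When $E'[M]\subset E'(\mathbb F_q)$, each $C'$ admits exactly $M$ choices of $B'$, namely the complements of $C'[M]$ in $E'[M]\cong(\mathbb Z/M)^2$. This proves (7). ∎

### Step 5. Conclusion

Write $E(\mathbb F_q)\cong\mathbb Z/e_1(E)\times\mathbb Z/e_2(E)$ with $e_2(E)\mid e_1(E)$. Then $A$ embeds in $E(\mathbb F_q)$ if and only if $n_1\mid e_1(E)$ and $n_2\mid e_2(E)$. We have $p\nmid e_2(E)$, and the Weil pairing gives $e_2(E)\mid q-1$. This proves the first assertion of the Theorem.

Now let $n_2\mid q-1$. Put $N=n_1$ and $r_E=(N,e_2(E))$, so that $r_E\mid(N,q-1)$. For every $M\mid(N,q-1)$, equations (4), (5), (7) and Lemma (a) give
$$T_{N,M}(q,1)-p^{k-1}T_{N,M}(q/p^2,p)=\sum_{\substack{t_E^2<4q\\ N\mid e_1(E),\ M\mid r_E}}\frac{U(t_E,q)}{\#\operatorname{Aut}E}\cdot\frac{J(N/M)}{\psi(N/r_E)}.$$

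Take $M=n_2\nu$, multiply by $\kappa(\nu)/\varphi(N/n_2)$, and sum over $\nu\mid(N,q-1)/n_2$. A curve $E$ appears only if $A\hookrightarrow E(\mathbb F_q)$. For such a curve, put $a=N/n_2$ and $b=r_E/n_2$. By Lemma (b), the coefficient of $U(t_E,q)/\#\operatorname{Aut}E$ is
$$\frac1{\varphi(a)\psi(a/b)}\sum_{\nu\mid b}\kappa(\nu)J(a/\nu)=1.$$
So the first line of the right side of the Theorem is exactly the contribution of the curves with $t_E^2<4q$.

By Hasse's bound, any remaining curve has $q$ a square and $t_E=\pm2\sqrt q$. Then $\pi=\pm\sqrt q$, so $E(\mathbb F_q)=E[\sqrt q\mp1]$. This group contains $A$ if and only if $\sqrt q\equiv\pm1\bmod n_1$. We also have $U(\pm2\sqrt q,q)=(\pm1)^k(k-1)q^{k/2-1}$. By part (b) of Deuring's theorem, these curves contribute
$$\frac{(p-1)(k-1)}{24}\,q^{k/2-1}\eta_{n_1}(\sqrt q),$$
which is the second line. ∎

**Example.** Identity (7) does not hold curve by curve. Take $q=5$, $t=-2$, $N=4$ and $M=2$. There are two curves. The first has group $\mathbb Z/8$, two automorphisms and two admissible subgroups. The second has group $\mathbb Z/4\times\mathbb Z/2$, four automorphisms and no admissible subgroup. The left side of (7) is $2/2$ and comes entirely from the first curve. The right side is $2\cdot2/4$ and comes entirely from the second. The isogeny thus transfers weight between different endomorphism rings, which [KP, §4] does by repeated use of class number relations.
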